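\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Threshold for Condensation\\ in the Homogeneous Zero-Range Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homogeneous zero-range process with decreasing hopping rates is expected to
place a finite fraction of its particles on one site once the density exceeds
the grand canonical critical density $\phi_c$. We determine the exact threshold
for all such rates. It is a second density $\phi_*$, given by a formula in the
rates, and the difference $\phi_*-\phi_c$ can take any value in $[0,\infty]$.
We also give a necessary and sufficient condition for one site to hold all the
excess particles. Finally we prove, with no assumption on the form of the
rates, that above $\phi_c$ one site holds the whole excess along some sequence
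of system sizes. Between $\phi_c$ and $\phi_*$ the condensate therefore appears
and disappears indefinitely as the system grows. The examples include
mean-field rates of bus route type.
\end{abstract}

\section{Introduction}

In a driven system with a conserved density the word condensation is used in
two senses. The first is thermodynamic: the grand canonical steady states reach
only a finite density $\phi_c$. The second is spatial: a finite fraction of the
particles is found on one site. The two can be compared in the zero-range
process \cite{Spitzer}, whose steady state is known exactly.

Evans \cite{Evans} considered hopping rates $u(n)$ which decrease monotonically
to a limit $\beta$ as the occupation $n$ of the departure site grows. He
obtained the condition for $\phi_c$ to be finite, which is met for example when
$u(n)\ge\beta(1+b/n)$ with $b>2$. He interpreted the phase above $\phi_c$ as one
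in which a spontaneously selected site holds a finite fraction of the particles.

This interpretation has been proved for many regular families of rates. Jeon,
March and Pittel \cite{JMP}, Grosskinsky, Sch\"utz and Spohn \cite{GSS} and
Armend\'ariz and Loulakis \cite{AL} treated power-law steady-state weights.
Stretched exponential and other subexponential weights are covered, under
regularity assumptions, by \cite{AL,DDS,AGL,EJU}, and regularly varying weights
by \cite{Kort,KV}. In these cases one site takes the whole excess over $\phi_c$.

Less is known without regularity. Janson \cite{Janson} found the distribution of
the background for arbitrary weights. He also showed, as did Jeon \cite{Jeon},
that irregular rates can destroy the single condensate along a sequence of
system sizes. For a fixed number of sites there is an exact criterion
\cite{RCG}. The closest work to ours is that of Kim \cite{Kim}, who treats rates
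decreasing to $\beta=0$, for which $\phi_c=0$. He gives a necessary and
sufficient condition for one site to hold almost all the particles, together
with examples in which it fails. That work does not cover $\beta>0$, and its
criterion does not decide when a site holds just a finite fraction of the
particles.

Here we settle both questions for all eventually non-increasing rates. Let
$R_K(z)$ be the density at fugacity $z$ when no site may hold more than $K$
particles. We show that a finite fraction condenses in all large systems if and
only if the density exceeds
\[
\phi_*=\lim_{a\to\infty}\ \limsup_{K\to\infty}\ R_K\big(u(aK)\big)
\]
(Theorem~\ref{T1}). One site takes the whole excess if and only if
$R_K(u(K))\to\phi_c$ (Theorem~\ref{T2}, which extends Kim's criterion to
$\beta>0$). For arbitrary rates, monotone or not, $\phi_c$ turns out to be
exactly the threshold for condensation along \emph{some} sequence of sizes
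(Theorem~\ref{T3}). Examples show that $\phi_*$ can exceed $\phi_c$ by any
amount. Thus the condition of \cite{Evans} does not by itself guarantee a
condensate in all large systems, even for the rates considered there.

\section{The zero-range process}

There are $M$ sites on a ring and $L$ particles. A site with $n\ge1$ particles
passes one to its neighbour at rate $u(n)\in(0,\infty)$. The steady state is
\cite{Spitzer,Evans}
\begin{equation}
P(\{n_\mu\})=\frac{1}{Z(M,L)}\prod_{\mu=1}^M f(n_\mu),\qquad
f(n)=\prod_{m=1}^n\frac1{u(m)},\qquad f(0)=1,
\label{P}
\end{equation}
on configurations with $\sum_\mu n_\mu=L$. We use nothing else about the
dynamics. Put
\[
F(z)=\sum_{n\ge0}f(n)z^n,\qquad G(z)=\sum_{n\ge0}nf(n)z^n,
\]
and let $\beta$ be their radius of convergence. We assume throughout that the
critical density is finite, which means
\[
0\le\beta<\infty,\qquad G(\beta)<\infty,\qquad \phi_c=G(\beta)/F(\beta).
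\]

In the thermodynamic limit $L=L_M$ is specified for every $M$, and
$L_M/M\to\phi\in(0,\infty)$. Let $X\ge X'$ be the two largest occupation
numbers. We say that the system \emph{condenses} if
\[
\lim_{\epsilon\to0}\ \limsup_{M\to\infty}\ P(X\le\epsilon M)=0 .
\]
It \emph{condenses completely} if $X/M\to\phi-\phi_c>0$ in probability.

We need one result from the literature \cite[Theorem 11.4]{Janson}, which holds
for any non-negative weights with $f(0)>0$ and unbounded support. For each $k$,
the fraction of sites with $k$ particles converges in probability to
$\pi(k)=f(k)z^k/F(z)$, where $z\in[0,\beta]$ is such that $\pi$ has mean
$\min(\phi,\phi_c)$.

The sites with at most $k$ particles therefore hold
$M\sum_{i\le k}i\pi(i)+o_P(M)$ particles, where $o_P(M)$ is a term whose ratio
to $M$ tends to zero in probability. Since $k$ is arbitrary,
\begin{gather}
X+X'\le(\phi-\phi_c)_+M+o_P(M),\label{up}\\
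X\to\infty\ \mbox{ in probability when }\ \phi>\phi_c .\label{inf}
\end{gather}

\section{Condensation Transitions}

We shall work with a truncated ensemble. Let $F_K$ and $G_K$ be the sums $F$
and $G$ restricted to $n\le K$. For a fugacity $z>0$ define
\begin{equation}
R_K(z)=\frac{G_K(z)}{F_K(z)},\qquad
w(n)=\frac{f(n)z^n}{F_K(z)}\quad\mbox{for all } n\ge0 .
\label{w}
\end{equation}
On $0\le n\le K$ the function $w$ is a probability distribution with mean
$R_K(z)$. We write $Q$ for the law of a sequence of independent variables with
this distribution, and $S_m$ for the sum of the first $m$ of them.

Note that $w(n)/w(n-1)=z/u(n)$. If a distribution on $0\le n\le K$ has
successive ratios at most $z/u(n)$, then its density with respect to $w$ is
non-increasing, so its mean is at most $R_K(z)$. The same holds with the
inequalities reversed. The mean $R_K(z)$ is non-decreasing in $K$. For integer
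$K\ge1$ it increases continuously from $0$ to $K$ as $z$ goes from $0$ to
$\infty$.

Replacing $f$ by $w$ in (\ref{P}) only changes the normalisation to
$W(M,L)=z^LZ(M,L)/F_K(z)^M$. Counting the configurations with no site above $K$,
and those with exactly one, gives
\begin{align}
W(M,L)\,P(X\le K)&=Q(S_M=L),\label{zero}\\
W(M,L)\,P(X'\le K<X)&=M\sum_{n>K}w(n)\,Q(S_{M-1}=L-n).\label{one}
\end{align}

\subsection{Monotone case}

In this subsection and the next, $u(n)$ is non-increasing for $n\ge n_0\ge1$.
Its limit is then $\beta$. For integers $a\ge1$ define
\begin{equation}
\phi_a=\limsup_{K\to\infty}R_K\big(u(aK)\big),\qquad
\phi_*=\lim_{a\to\infty}\phi_a .
\label{phia}
\end{equation}
Since $u(aK)\ge\beta$ for large $K$ and $R_K(\beta)\to\phi_c$, we have
\[
\infty\ge\phi_1\ge\phi_2\ge\dots\ge\phi_*\ge\phi_c .
\]

To interpret (\ref{phia}), note that a cluster of size $aK$ emits particles at
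rate $u(aK)$ and so imposes this fugacity on the other sites. The density that
much smaller clusters can then absorb is $R_K(u(aK))$. Truncated ensembles and
this matching of currents were used by Chleboun and Grosskinsky \cite{CG} to
describe finite-size effects. For general rates the effect survives in the limit
and fixes the transition.

\begin{theorem}\label{T1}
For eventually non-increasing rates, the system condenses if and only if
$\phi>\phi_*$. More precisely:
\begin{enumerate}
\item[(a)] If $\phi>\phi_*$, there are $c,C>0$ such that
$\limsup_M P(X\le\epsilon M)\le Ce^{-c/\epsilon}$ for all $\epsilon>0$.
\item[(b)] There is a sequence of sizes $M_j\to\infty$, depending only on the
rates, along which $X\le(\phi-\phi_*)_+M+o_P(M)$ at every density $\phi$.
\end{enumerate}
\end{theorem}

\paragraph{Proof of (a).}
We exclude the possible values of $X$ one dyadic scale at a time, with a
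different fugacity for each scale. Choose $a$, $\delta>0$ and a power of two
$m_0>\max(2n_0,\phi)$ such that
\begin{equation}
R_k\big(u(ak)\big)\le\phi-3\delta\qquad\mbox{for all }k\ge m_0 .
\label{hyp}
\end{equation}
Let $K=4am$, where $m\ge m_0$ is a power of two, and fix $z$ by
$R_K(z)=\phi-2\delta$. By (\ref{hyp}), $z>u(aK)$. The main step is to find
$c_0\in(0,1]$, independent of $m$, such that
\begin{equation}
w(n)\ge c_0\,w(k)\qquad\mbox{whenever}\quad K/2<k\le K<n .
\label{key}
\end{equation}

If $u(k)\le z$, then $w$ is non-decreasing from $k$ onwards and (\ref{key})
holds. Suppose that $u(k)>z$, so that $w$ decreases on $[n_0,k]$. For
$2n_0\le l\le k$ we then have
$\phi\ge\sum_{l/2\le i\le l}iw(i)\ge l^2w(l)/4$. Taking $l=k$ and $l=m$ gives
\begin{equation}
w(k)\le16\phi/K^2,\qquad w(m)\le64a^2\phi/K^2 .
\label{wk}
\end{equation}
Moreover $z<u(k)\le u(2am)$, so (\ref{hyp}) gives
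\[
\sum_{i\le2m}iw(i)\le R_{2m}(z)\le\phi-3\delta .
\]
The terms $2m<i\le K$ thus contribute at least $\delta$ to $R_K(z)$. Hence some
$l\in(2m,K]$ has $w(l)\ge\delta/K^2$, and
\[
w(l)/w(m)\ge\kappa,\qquad\mbox{where}\quad\kappa=\delta/(64a^2\phi)<1 .
\]
The left side is a product of $l-m>m$ ratios $z/u(i)$, and these are
non-decreasing in $i$. It follows that $z/u(i)\ge\kappa^{1/m}$ for all $i\ge l$.
For $i\ge aK=4a^2m$ the ratios exceed one. Therefore
$w(n)\ge\kappa^{4a^2}\delta/K^2$ for every $n\ge l$. Together with (\ref{wk})
this proves (\ref{key}), with $c_0=\kappa^{4a^2}\delta/(16\phi)$.

Now put $\bar w=\max_{K/2<k\le K}w(k)$ and $\tau=Q(S_{M-1}\ge L-K)$. Singling out
a fullest site gives
\[
W(M,L)\,P(K/2<X\le K)\le M\sum_{K/2<k\le K}w(k)\,Q(S_{M-1}=L-k)\le M\bar w\tau .
\]
On the other hand, by (\ref{one}) and (\ref{key}),
\[
W(M,L)\,P(X'\le K<X)\ge Mc_0\bar w(1-\tau).
\]
The two events are disjoint, so
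\begin{equation}
P(K/2<X\le K)\le\frac{\tau}{\tau+c_0(1-\tau)}\le\frac{\tau}{c_0}.
\label{scale}
\end{equation}

Let $\epsilon\le\delta/4$ and $K\le2\epsilon M$, and take $M$ so large that
$L\ge(\phi-\delta/2)M$. Then $L-K$ exceeds the mean of $S_{M-1}$ by at least
$\delta M$. The summands lie in $[0,K]$ and have variance at most $K\phi$, so
Bernstein's inequality gives $\tau\le\exp[-\delta^2M/(3\phi K)]$. Summing
(\ref{scale}) over these values of $K$, we obtain
\[
P(2am_0<X\le\epsilon M)\le\frac1{c_0}\sum_{i\ge0}
\exp\Big(-\frac{2^i\delta^2}{6\phi\epsilon}\Big)\le Ce^{-c/\epsilon}.
\]
By (\ref{inf}), $P(X\le2am_0)\to0$. Larger $\epsilon$ are covered by increasing
$C$. \hfill$\square$

\medskip
Part (b) rests on the following bound for a finite system.

\begin{lemma}\label{L1}
Let $K$ be an integer with $n_0\le K\le L$, and suppose that
$V=(M-L/K)\,R_K(u(L))>0$. If $0<r<1$ and $y\ge\max(K,L-rV)$, then
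\[
P(X>y+iK)\le(L/K)\,r^i,\qquad i=0,1,2,\dots
\]
\end{lemma}

\paragraph{Proof.}
Take $z=u(L)$ in (\ref{w}). Condition on $n_1>K$, on the set of other sites with
more than $K$ particles, and on the occupations of those other sites. There
remain $m\ge M-L/K$ sites with at most $K$ particles each, which share some
number $L'\le L$ of particles with site 1. Their conditional law is proportional
to $w(L'-S_m)\,Q$ on the event $S_m<L'-K$.

Since $w$ is non-increasing on $[K,L]$, the factor $w(L'-S_m)$ is non-decreasing
in $S_m$. The conditional probability of $n_1>y+iK$ is therefore at most
\begin{equation}
\frac{Q(S_m<L'-y-iK)}{Q(S_m<L'-K)} .
\label{ratio}
\end{equation}
We bound this by size biasing, as in \cite{AB}. For $x>0$,
\begin{align*}
x\,Q(S_m<x)&\ge E_Q[S_m;\,S_m<x]\\
&=m\sum_{k\le K}kw(k)\,Q(S_{m-1}<x-k)\ \ge\ V\,Q(S_m<x-K).
\end{align*}
Thus $Q(S_m<x-K)\le r\,Q(S_m<x)$ for all $x\le rV$, the case $x\le0$ being
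trivial. Since $L'-y\le rV$ and $y\ge K$, iteration shows that (\ref{ratio}) is
at most $r^i$. Hence $P(n_1>y+iK)\le r^iP(n_1>K)$. Summing over sites proves the
lemma, because at most $L/K$ sites hold more than $K$ particles.
\hfill$\square$

\paragraph{Proof of (b).}
Since $\phi_{j^2}\ge\phi_*$, we can choose $K_1<K_2<\dots$ with
\[
R_{K_j}\big(u(j^2K_j)\big)\ge\min(\phi_*,j)-1/j .
\]
Put $M=M_j=jK_j$ and $K=K_j$. For large $j$ we have $K\le L\le j^2K$, so
$\liminf V/M\ge\phi_*$.

Given $\eta>0$, let $y=[(\phi-\phi_*)_++\eta]M$ and choose $r\in(0,1)$ with
$\phi-r\phi_*<(\phi-\phi_*)_++\eta$. Lemma~\ref{L1} applies for large $j$, and
with $i=\lfloor\eta j\rfloor$ it gives
\[
P(X>y+\eta M)\le(\phi+1)\,j\,r^{\lfloor\eta j\rfloor}\to0 .
\]
This proves (b). In particular, when $\phi\le\phi_*$ we have $X/M\to0$ in
probability along $M_j$, and the system does not condense. \hfill$\square$

\subsection{Complete condensation}

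We next ask whether the condensate takes all the excess particles. This is
decided by the first member of the family (\ref{phia}).

\begin{theorem}\label{T2}
For eventually non-increasing rates and $\phi>\phi_c$,
\[
\liminf_{M\to\infty}E[X]/M\ge\phi-\phi_1 .
\]
The system condenses completely if and only if $\phi_1=\phi_c$, that is, if and
only if $R_n(u(n))\to\phi_c$.
\end{theorem}

For $\beta=0$ this criterion is equivalent to that of
\cite[Theorem 2.1 and Section 2.4]{Kim}. Kim's proof also transfers particles
between the fullest site and another site, using the fact that almost all sites
are empty. To allow for an occupied background we use conditional distributions
instead.

\paragraph{Proof.}
Let $J$ be the fullest site, with ties resolved by the smallest label. Fix
$\mu\ne\nu$, and condition on $J=\mu$ and on all occupations other than $n_\mu$
and $n_\nu$. This fixes $s=n_\mu+n_\nu$. Moving a particle from $\nu$ to $\mu$
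preserves the event $J=\mu$. So the conditional law of $n_\nu$ is proportional to
$f(k)f(s-k)$ on an interval $0\le k\le K$, where $K\le h=\lfloor s/2\rfloor$.
Its successive ratios are $u(s-k+1)/u(k)$. When $h\ge n_0$, its mean
$\bar n_\nu$ therefore satisfies
\begin{equation}
R_K\big(u(s)\big)\le\bar n_\nu\le R_h\big(u(h)\big).
\label{two}
\end{equation}

We insert the upper bound into $E[L-X]=\sum_{\mu\ne\nu}E[n_\nu;\,J=\mu]$. If
$s<2m$, then $n_\nu<m$ and $X<2m$. Hence for any $m\ge n_0$,
\[
E[L-X]\le M\sup_{h\ge m}R_h\big(u(h)\big)+Mm\,P(X<2m).
\]
Let $M\to\infty$, using (\ref{inf}), and then let $m\to\infty$. This gives the
first assertion. If $\phi_1=\phi_c$, then this bound, (\ref{up}) and the
boundedness of $X/M$ imply complete condensation.

Conversely, suppose that condensation is complete, and put $d=\phi-\phi_c$. By
(\ref{up}), $X'=o_P(M)$. With probability tending to one, the following then
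holds for $\mu=J$ and every $\nu\ne J$: we have $dM/2\le s\le3dM/2$, and every
other site holds fewer than $dM/4$ particles. Under such a conditioning
$K\ge\lfloor dM/5\rfloor$. The lower bound in (\ref{two}) gives
\[
\phi_c+o(1)=\frac{E[L-X]}{M}\ge(1-o(1))\,
R_{\lfloor dM/5\rfloor}\big(u(\lfloor3dM/2\rfloor)\big).
\]
Taking $M=\lceil5k/d\rceil$ shows that $\limsup_kR_k(u(8k))\le\phi_c$.

It remains to pass from $\phi_8$ to $\phi_1$. Let $n\to\infty$, and put
$k=\lfloor n/8\rfloor$ and $h=\lfloor k/2\rfloor$. Define $w$ with cutoff $k$ and
fugacity $z=u(n)$. Since $\beta\le z\le u(8k)$, we have $R_k(z)\to\phi_c$. By
Markov's inequality,
\[
\sum_{i\le h}iw(i)=R_h(z)\sum_{i\le h}w(i)
\ge R_h(\beta)\Big(1-\frac{R_k(z)}h\Big)\to\phi_c .
\]
So $\sum_{h<i\le k}iw(i)\to0$. As $w$ is non-increasing on $[n_0,n]$, it follows
that $k^2w(k)\to0$, and then
\[
R_n(z)\le\sum_{i\le n}iw(i)\le R_k(z)+n^2w(k)\to\phi_c .
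\]
Thus $\phi_1=\phi_c$. \hfill$\square$

\medskip
The criterion is easily checked by dominated convergence. It holds in each of
the following cases.
\begin{enumerate}
\item[(i)] $\beta>0$ and $u(n)=\beta(1+O(1/n))$. Here
$f(k)u(n)^k\le Cf(k)\beta^k$ for $k\le n$. So for monotone rates of this order,
the condition $\phi_c<\infty$ of \cite{Evans} does imply complete condensation,
with no need for regular variation.
\item[(ii)] $\liminf_n n^2\ln[u(n)/u(n+1)]>2$. Put $g(k)=f(k)u(k)^k$. Then
$g(k+1)/g(k)=[u(k+1)/u(k)]^k$, so $g(k)=O(k^{-b})$ for some $b>2$. Also
$f(k)u(n)^k\le g(k)$ for $n_0\le k\le n$. This covers $1+bn^{-\sigma}$ with $b>0$
and $0<\sigma<1$, and rates which decay as slowly as $1+1/\ln\ln n$.
\end{enumerate}

\subsection{General case}

We now drop monotonicity. The counterexamples of \cite{Janson,Jeon,Kim} show
failure of condensation along sequences of sizes. One may ask whether some
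choice of rates makes it fail at all large sizes. This is impossible.

\begin{theorem}\label{T3}
Let the rates be arbitrary, let $\phi>\phi_c$, and let $L_M=\phi M+O(1)$. Then
$X/M\to\phi-\phi_c$ in probability along some sequence of sizes $M\to\infty$.
\end{theorem}

By (\ref{up}) no such sequence carries a condensate when $\phi\le\phi_c$. To
prove the theorem we first locate a scale $K$ at which clusters slightly larger
than $K$ are strongly favoured. Here $K$ need not be an integer.

\begin{lemma}\label{L2}
Given $\epsilon,\delta,B>0$ and $p\ge0$, there are arbitrarily large $K$ for
which some $z>\beta$ satisfies
\begin{equation}
G_K(z)\le G(\beta)+\delta,\qquad
z^p\big[G_{(1+\epsilon)K}(z)-G_K(z)\big]\ge B .
\label{good}
\end{equation}
\end{lemma}

\paragraph{Proof.}
Suppose that (\ref{good}) fails for all large $K$ and all $z>\beta$. For
$\zeta>0$ put
\[
\Delta_j=\ln\Big(1+\frac{2^{j+2}B}{\delta\zeta^p}\Big),\qquad
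x=\sum_{j\ge0}\frac{\Delta_j}{(1+\epsilon)^j}<\infty .
\]
We can choose $\zeta$, a large $K_0$ and a fugacity $z_0$ so that
\[
G_{K_0}(z_0)\le G(\beta)+\delta/2,\qquad z_0e^{-x/K_0}>\zeta\ge\beta .
\]
Indeed, if $\beta>0$, take $\zeta=\beta$ and $z_0=\beta e^{(x+1)/K_0}$. Then
$G_{K_0}(z_0)\to G(\beta)$ as $K_0\to\infty$, by dominated convergence. If
$\beta=0$, take $\zeta=z_0^2$. Then $x\le C\ln(1/z_0)$ for all $z_0\le1/2$, so we
fix $K_0>C$ and then take $z_0$ small.

Let $K_j=(1+\epsilon)^jK_0$ and $z_{j+1}=z_je^{-\Delta_j/K_j}$. The $z_j$
decrease to $z_\infty=z_0e^{-x/K_0}>\zeta$. We show by induction that
\[
G_{K_j}(z_j)\le G(\beta)+\delta(1-2^{-j-1}).
\]
If this holds for $j$, the failure of (\ref{good}) means that the terms
$K_j<n\le K_{j+1}$ of $G(z_j)$ sum to less than $B\zeta^{-p}$. Lowering the
fugacity to $z_{j+1}$ multiplies each of them by at most $e^{-\Delta_j}$. Their
sum is then at most $\delta2^{-j-2}$, which completes the induction. It follows
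that $G(z_\infty)<\infty$ with $z_\infty>\beta$, contrary to the definition of
$\beta$. \hfill$\square$

\paragraph{Proof of Theorem~\ref{T3}.}
For arbitrary weights we have no local estimate of the right sides of
(\ref{zero}) and (\ref{one}). We sum them over $M$ instead, which turns them into
numbers of visits of a random walk.

Let $|L_M-\phi M|\le D$, and put $d=\phi-\phi_c$ and
$p=\max_M(L_{M+1}-L_M)-1$. Fix $0<\delta<d/4$, and define $\epsilon$ by
$1+\epsilon=(d-3\delta)/(d-4\delta)$. Given $B$, take a large $K$ and a fugacity
$z$ from Lemma~\ref{L2}, applied with $\delta/2$ in place of $\delta$. The
positive constants $c_1,c_2,c_3,C_1$ below do not depend on $B$, $K$ or $z$.

Since $F_K(z)\ge F_K(\beta)\to F(\beta)\ge1$, we have $R_K(z)\le\phi_c+\delta$ for
large $K$. Both $F_K(z)\le1+G_K(z)$ and $z\le G_K(z)/f(1)$ are bounded. Hence
\begin{equation}
w(k)\ge c_1z^p\qquad\mbox{for }0\le k\le p .
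\label{small}
\end{equation}
Put $\psi=\phi_c+2\delta<\phi$, and let $A$ be the event that $S_m<\psi m$ for all
$m\ge1$. The maximal inequality for the reversed martingale $S_m/m$ gives
\[
Q(A)\ge1-R_K(z)/\psi\ge\delta/\psi .
\]

Consider first (\ref{zero}). Let $A_M$ be the event that $S_M=L_M$ and that
$S_{M+m}-S_M<\psi m$ for all $m\ge1$. Then $Q(A_M)=Q(A)\,Q(S_M=L_M)$. If both
$A_M$ and $A_{M+m}$ occur, then $\phi m-2D<\psi m$. So at most
$1+2D/(\phi-\psi)$ of these events occur together, and
\begin{equation}
\sum_M W(M,L_M)\,P_M(X\le K)=\sum_MQ(S_M=L_M)\le C_1 ,
\label{sumzero}
\end{equation}
where $P_M$ is the steady state with $M$ sites.

Consider next (\ref{one}). Let $M_+=K/(d-4\delta)$, and let $I$ be the set of
integers in $[K/(2\phi),M_+]$. Fix an integer $n\in(K,(1+\epsilon)K]$, and let $T$
be the least $M\ge2$ with $n+S_{M-2}\le L_M$. Since $L_T>K$, we have
$T\ge K/(2\phi)\ge3$ for large $K$. On $A$, the size $M=\lfloor M_+\rfloor$
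satisfies
\[
n+S_{M-2}\le(d-3\delta)M_++\psi M_+=(\phi-\delta)M_+\le L_M .
\]
Hence $Q(T\in I)\ge\delta/\psi$.

By minimality of $T$ we have $n+S_{T-2}>L_{T-1}$. So the deficit
$L_T-n-S_{T-2}$ lies between $0$ and $p$. The event $T=M$ depends only on the
first $M-2$ variables, and by (\ref{small}) the next variable equals the deficit
with probability at least $c_1z^p$. Therefore
\[
\sum_{M\in I}Q(S_{M-1}=L_M-n)\ge c_2z^p .
\]
Using (\ref{one}), and then (\ref{good}) and the bound on $F_K(z)$, we find
\begin{equation}
\sum_{M\in I}W(M,L_M)\ge\frac{K}{2\phi}\,c_2z^p
\sum_{K<n\le(1+\epsilon)K}w(n)\ge c_3B .
\label{sumone}
\end{equation}

By (\ref{sumzero}) and (\ref{sumone}), some $M\in I$ has
$P_M(X\le K)\le C_1/(c_3B)$. For this size $K\ge(d-4\delta)M$. Taking $B$ large,
we obtain arbitrarily large $M$ with
\[
P_M\big(X\le(d-4\delta)M\big)\le\delta .
\]
Letting $\delta\to0$ along a sequence, and using (\ref{up}), proves the theorem.
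\hfill$\square$

\medskip
When $L_M=M-1$ we have $p=0$, and the proof allows some of the weights $f(n)$,
$n\ge1$, to vanish. In this case (\ref{P}) describes the out-degrees of a simply
generated tree \cite[Section 15]{Janson}. In particular, take any Galton--Watson
tree whose offspring law has mean $m<1$ and no finite exponential moment, and
condition it to have $M$ vertices. Its largest degree is $(1-m)M+o_P(M)$ along
some sequence of sizes.

\subsection{Examples}

We now show that the thresholds are distinct. Both examples have $\beta=1$ and
are built from blocks, as are those of \cite{Kim} for $\beta=0$.

\paragraph{Rates which decrease in steps.}
Let $b>2$ and $1=N_0<N_1<\dots$, and put $u(1)=e^b$ and
\[
u(n)=e^{b/N_j}\qquad\mbox{for}\quad N_j<n\le N_{j+1}.
\]
Then $u(n)\ge e^{b/n}\ge1+b/n$, so $f(n)\le n^{-b}$ and $\phi_c<\infty$. Let
\[
\gamma=\limsup_{j\to\infty}N_{j+1}^2f(N_j).
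\]
Every $\gamma\in[0,\infty]$ occurs, because $f(N_j)$ does not depend on $N_{j+1}$
and $N_j^2f(N_j)\to0$.

Suppose that $N_j<aK\le N_{j+1}$, and let $z=u(aK)$. Then $f(k)z^k$ is at most
$e^bf(k)$ for $k\le N_j$, and equals $e^bf(N_j)$ for $N_j\le k\le N_{j+1}$. By
dominated convergence,
\begin{align*}
G_K(z)&=G(1)+\tfrac12e^bf(N_j)K(K+1)+o(1),\\
F_K(z)&=F(1)+e^bf(N_j)K+o(1).
\end{align*}
It follows that
\[
\phi_a=\phi_c+\frac{e^b\gamma}{2a^2F(1)} .
\]
If $\gamma=0$, condensation above $\phi_c$ is complete. If $0<\gamma<\infty$, the
system condenses at every $\phi>\phi_c$ but not completely. If $\gamma=\infty$,
then $\phi_*=\infty$ and the system condenses at no density.

\paragraph{A finite shift of the threshold.}
Given $\theta\in(0,\infty)$, we construct non-increasing rates with
$\phi_*=\phi_c+\theta$. Start from $u_0(n)=z_0(1+3/n)$, with $z_0=2$ and
$\ell_0=1$. For $j\ge1$ let $u_j=u_{j-1}$ on $n\le N_j$, and
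\[
u_j(n)=z_j\Big(1+\frac3{\max(n,\ell_j)}\Big)\qquad\mbox{for }n>N_j ,
\]
where $1<z_j<z_{j-1}$ and $\ell_{j-1}<N_j\le\ell_j$. A superscript $(j)$ will
refer to the rates $u_j$. Since $f^{(j)}(n)z_j^n=O(n^{-3})$ for fixed $j$, the sum
$G^{(j)}(z_j)$ is finite. The parameters are chosen in three steps.

First choose $z_j\le1+2^{-j}$ with $G^{(j-1)}(z_j)\le G^{(j-1)}(1)+2^{-j}$.

Next choose $N_j$. The quantity $t_j=f^{(j-1)}(N_j)z_j^{N_j}$ is exponentially
small in $N_j$, and $f^{(j)}(n)\le t_jz_j^{-n}$ for $n>N_j$ whatever the value of
$\ell_j$. So for large $N_j$,
\begin{equation}
\sum_{n>N_j}nf^{(j)}(n)\le2^{-j},\qquad
\sum_{n>N_j/j}nf^{(j-1)}(n)z_{j-1}^n\le2^{-j}.
\label{tails}
\end{equation}
Let $H_j(\ell)$ be the value of $\sum_{n>N_j}nf^{(j)}(n)z_j^n$ when
$\ell_j=\ell$. Since $H_j(N_j)=O(t_jN_j^2)$, we may also require
$H_j(N_j)<\theta$.

Finally, $H_j(\ell)\to\infty$ as $\ell\to\infty$, and
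$1\le H_j(\ell+1)/H_j(\ell)\le e^{3/\ell}$. Let $\ell_j$ be the least
$\ell\ge N_j$ with $H_j(\ell)\ge\theta F^{(j-1)}_{N_j}(1)$.

The rates $u=\lim_ju_j$ are non-increasing, tend to $1$, and agree with $u_j$ up
to $N_{j+1}$. By (\ref{tails}), $G(1)<\infty$. By construction,
\[
G^{(j)}(z_j)=G_{N_j}(z_j)+H_j(\ell_j)\to G(1)+\theta F(1).
\]
If $N_j<aK\le N_{j+1}$, then $1\le u(aK)\le z_je^{3/(aK)}$. This gives
$\phi_a\le e^{3/a}(\phi_c+\theta)$.

For the lower bound take $K=\lfloor N_{j+1}/a\rfloor$, so that $u(aK)\ge z_j$. By
(\ref{tails}), $G_K(z_j)=G^{(j)}(z_j)-o(1)$. Also $F_K(z_j)\to F(1)$, because
$z_j\to1$ and the terms with $n>k$ sum to at most $G_K(z_j)/k$. Thus
$\phi_a\ge\phi_c+\theta$, and letting $a\to\infty$ gives $\phi_*=\phi_c+\theta$.

\subsection{Bus route rates}

The failure of condensation is not caused by a lack of smoothness in the rates.
In the mean-field treatment of the bus route model \cite{OEC,Evans}, a bus moves
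into a gap of size $n$ at rate $\beta+(1-\beta)e^{-\lambda n}$. Here $0<\beta<1$,
and $\lambda$ is the passenger arrival rate divided by the speed. Averaging over
a distribution of arrival rates leads to the completely monotone rates
\begin{equation}
u(n)=\beta+(1-\beta)\sum_{j\ge1}2^{-j}e^{-\lambda_jn}.
\label{bus}
\end{equation}
What follows concerns the zero-range process with these rates, not the bus route
model itself.

Let $\zeta(n)\to0$ and $\omega(M)\to\infty$, both as slowly as we please, with
$\zeta(n)\ge3/n$. We claim that the $\lambda_j>0$ can be chosen with two
properties. First, $u(n)\ge\beta(1+\zeta(n))$ for all large $n$, so that
$\phi_c<\infty$. Second, along a sequence of sizes and at every density,
\begin{equation}
P\big(X>\omega(M)\ln M\big)\to0 .
\label{log}
\end{equation}

To see this, take $\lambda_1=1$ and suppose that $\lambda_1,\dots,\lambda_j$ have
been chosen. Set the later ones provisionally to zero. The rates then decrease
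exponentially fast to $z_j=\beta+(1-\beta)2^{-j}$. Hence $f(n)z_j^n$ has a
positive limit, and $R_K(z_j)\to\infty$ as $K\to\infty$. Choose $K_j\ge j$ with
$R_{K_j}(z_j)>j$, and then $M_j\ge jK_j$ with $\omega(M_j)\ge4K_j$.

By continuity in finitely many rates, a sufficiently small
$\lambda_{j+1}\in(0,\lambda_j/2]$ ensures that $R_{K_j}(u(jM_j))>j$, whatever
smaller values are given to the later parameters. We also require that
\[
\beta\zeta(n)\le(1-\beta)2^{-j-2}e^{-1}\qquad\mbox{for all }n\ge1/\lambda_{j+1}.
\]
For $1/\lambda_{j+1}\le n\le1/\lambda_{j+2}$, term $j+2$ of (\ref{bus}) then gives
the first property.

For $M=M_j$, $K=K_j$ and large $j$, we have $K\le L\le jM$, and so $V\ge2L$ in
Lemma~\ref{L1}. Taking $r=1/2$, $y=K_j$ and $i=\lceil2\ln M\rceil$ gives
\[
P(X>4K_j\ln M)\le L\,M^{-2\ln2}\to0,
\]
which proves (\ref{log}).

For $L=\lfloor\phi M\rfloor$ with $\phi>\phi_c$, the largest gap is thus at most
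$\omega(M)\ln M$ along one sequence of sizes. By Theorem~\ref{T3} it is
$(\phi-\phi_c)M+o_P(M)$ along another.

\section{Conclusion}

For eventually non-increasing rates and $L=\lfloor\phi M\rfloor$, the homogeneous
zero-range process has up to three regimes. For $\phi\le\phi_c$ there is no
condensate. For $\phi_c<\phi\le\phi_*$ the ratio $X/M$ tends to $0$ along one
sequence of sizes and to $\phi-\phi_c$ along another. For $\phi>\phi_*$ a site
holds a finite fraction of the particles in all large systems. The condensate
takes the whole excess in all large systems exactly when $R_n(u(n))\to\phi_c$,
and then the middle regime is empty.

The threshold $\phi_*$ cannot be seen in the limiting background distribution,
which is the same for all $\phi\ge\phi_c$. This is why the grand canonical
analysis does not detect it. For rates which are not monotone,
Theorem~\ref{T3} identifies the threshold for condensation along some sequence of
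sizes. We have not determined the threshold for all large sizes in that case.

\end{document}
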